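\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar\theta}
\newcommand{\Proof}{\noindent{\em Proof.} }
\newcommand{\Done}{\hfill$\square$\medskip}

\begin{document}
\title{One Eulerian Preserved Structure Governs All Orders of Passive Scalar Decay in the Kraichnan Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time form of the Eulerian statistics of a passive scalar decaying in the incompressible Kraichnan flow, in every dimension $d\ge2$ and for every roughness exponent. Let $I$ be the integral of the initial spectrum against the 2nd order Statistically Preserved Structure $k^{-d-\zeta_2}$. We prove that every ergodic homogeneous initial field with finite variance and finite $I$ converges, after rescaling, to $\sqrt I$ times one universal non-Gaussian field. No decay of correlations is assumed, so ring spectra, periodic patterns and a single plane wave are included. For such data the fused function of order $2N$ takes the form $I^Nt^{-N}H^{(2N)}(kt^{1/\zeta_2})$, whatever the anomalous exponents are. Along the way we prove that Yaglom's law holds at each instant without averaging over the velocity.
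\end{abstract}
\maketitle

\section{Introduction}

We study the free decay of a scalar $\theta(x,t)$ carried by a random incompressible velocity,
\begin{equation}
\frac{\partial\theta}{\partial t}+u\cdot\nabla\theta=\kappa\Delta\theta\ ,\label{PS}
\end{equation}
in the limit $\kappa\to0$. The correlation functions
\begin{equation}
C^{(n)}(x_1,\dots,x_n,t)=\av{\theta(x_1,t)\cdots\theta(x_n,t)}
\end{equation}
are obtained from their initial values by linear propagators. Anomalous scaling has been traced to functions that these propagators leave invariant, called zero modes or Statistically Preserved Structures \cite{BGK,CV,ABCPV}.

Cohen, Pomyalov and Procaccia \cite{CPP} tested this picture in the Eulerian frame. They simulated the decay in 2-dimensional Navier-Stokes turbulence, starting from random phases on a ring $|k|=k_0$. Guided by a Kraichnan shell model, they proposed that the ``fused'' functions behave as
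\begin{equation}
\av{|\theta(k,t)|^{2N}}\propto t^{-\zeta_{2N}/\zeta_2}\,H^{(2N)}(kt^{1/\zeta_2})\ ,\label{guess}
\end{equation}
where $\zeta_{2N}$ are the exponents of the forced problem. Their data for the orders 2, 4 and 6 collapsed onto this form, but with the normal values $\zeta_{2N}=N\zeta_2$. The integral of the spectrum against $k^{-2-\zeta_2}$ was roughly constant.

Analytic results are available for Kraichnan's white-in-time velocity \cite{Kr}, for which perturbation theory gives anomalous exponents \cite{GK,CFKL}. Eyink and Xin \cite{EX} found the self-similar solutions of the 2-point equation and their domains of attraction. They also found the invariant $J_1=\int|r|^{\zeta_2}C^{(2)}dr$, which takes over when the Corrsin integral $\int C^{(2)}dr$ vanishes. The work closest to ours is that of Chaves, Eyink, Frisch and Vergassola \cite{CEFV}. For such data they predicted a universal self-similar decay, with $\av{\theta^{2N}}\propto t^{-N(1+d/\zeta_2)}$. Their argument is a formal asymptotic calculation. It needs integrable cumulants of all orders, which excludes the ring data of \cite{CPP}. On the rigorous side, Drivas, Galeati and Pappalettera \cite{DGP} proved Yaglom's law after averaging over realizations, time and directions. Rowan \cite{Row} obtained the mean Obukhov-Corrsin spectrum, summed over annuli and up to logarithms.

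Here we solve the decay problem at all orders for the Kraichnan flow in $\mathbb R^d$. We prove the prediction of \cite{CEFV} for the limiting distribution, and show that it needs no assumption on cumulants: it holds for every ergodic initial field whose 2nd order preserved integral is finite. We identify the limit in terms of a random dissipation rate. For data with a gap in the spectrum at $k=0$, all correlation functions converge. The form (\ref{guess}) then holds for every $N$, with the exponent $N$ in place of $\zeta_{2N}/\zeta_2$.

Section II defines the model and states the results. Section III treats 2nd order quantities in a single realization. Section IV treats all higher orders, and Sect.~V derives the scaling forms. Section VI discusses the scope of the results.

\section{The model and the results}

\subsection{The Kraichnan model}

Fix $d\ge2$ and $0<\xi<2$, and write $\gamma=\zeta_2=2-\xi$. The velocity is $u=\partial_tB$, where $B$ is a centered Gaussian field with covariance $\min(t,s)K(x-y)$,
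\begin{equation}
K(r)=\int e^{iq\cdot r}\,\Pi(q)\rho_\Lambda(q)\,dq\ ,\qquad
\rho_\Lambda(q)=c_0\,(|q|^2+\Lambda^{-2})^{-(d+\xi)/2}\ .
\end{equation}
Here $\Pi(q)$ projects orthogonally to $q$, and $\Lambda$ is the outer scale. With $K(0)=2\nu\,{\bf 1}$, the limit $\kappa\to0$ of Eq.~(\ref{PS}) is the It\^o equation
\begin{equation}
d\theta+dB\cdot\nabla\theta=\nu\Delta\theta\,dt\ .\label{ito}
\end{equation}
Put $D_\Lambda(r)=K(0)-K(r)$. We choose $c_0$ so that
\begin{equation}
D_\infty(r)=|r|^\xi\Big[\hat r\otimes\hat r+\Big(1+\frac{\xi}{d-1}\Big)({\bf 1}-\hat r\otimes\hat r)\Big]\ .
\end{equation}
Since $\int|q|^2(\rho_\infty-\rho_\Lambda)dq\propto\Lambda^{-\gamma}$, we have
\begin{equation}
|D_\Lambda(r)-D_\infty(r)|\le {\rm const}\;\Lambda^{-\gamma}|r|^2\ .\label{Ddiff}
\end{equation}
Homogeneous correlation functions are weak solutions of
\begin{equation}
\partial_tC^{(n)}=-\sum_{i<j}D_\Lambda(x_i-x_j):\nabla_i\nabla_jC^{(n)}\ .\label{hopf}
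\end{equation}
For $n=2$ the operator is $M_\Lambda=D_\Lambda:\nabla\nabla=\nabla\cdot D_\Lambda\nabla$.

We write $(\cdot,\cdot)$ for the spatial pairing, $|\cdot|_m$ for the norm of $L^m(\mathbb R^d)$, and $\|X\|_p=\av{|X|^p}^{1/p}$. For a homogeneous field, $\|\theta\|_p$ means $\|\theta(0)\|_p$. Initial fields are real and independent of the velocity.

We use the following standard facts \cite{LJR,DGP}. For $f\in L^1\cap L^\infty$, Eq.~(\ref{ito}) has a unique adapted weak solution $\phi_t={\cal R}_tf$, given by its Wiener chaos series. The operators ${\cal R}_t$ come from a volume-preserving flow of Markov kernels with independent increments. They therefore act also on homogeneous fields, and almost surely
\begin{equation}
|\phi_t|_m\le|f|_m\ ,\qquad 1\le m\le\infty\ .\label{max}
\end{equation}
Reversing time in the chaos series shows that the adjoint ${\cal R}_t^*$ has the same law as ${\cal R}_t$.

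\subsection{Statement of the results}

Let $f$ be a real Schwartz function and $\phi_t={\cal R}_tf$. With $\delta_r\phi=\phi(\cdot+r)-\phi$, define the random structure function
\begin{equation}
S_t(r)=|\delta_r\phi_t|_2^2\ .
\end{equation}

\begin{theorem}\label{T1}
Let $\Lambda\ge1$. There is a nonnegative adapted process $\eps_f(t)$, $t>0$, with continuous paths and finite moments, such that $|\phi_t|_2^2=|f|_2^2-\int_0^t\eps_f(s)ds$ almost surely. For every $p<\infty$,
\begin{equation}
\lim_{r\to0}\Big\|\frac{S_t(r)}{|r|^\gamma}-\frac{2}{\gamma d}\,\eps_f(t)\Big\|_p=0\ .\label{yaglom}
\end{equation}
The limit and the moment bounds are uniform in $\Lambda\ge1$ and for $t$ in compact subsets of $(0,\infty)$.
\end{theorem}

The 2nd order preserved structure is $Z(k)=z_0|k|^{-d-\gamma}$, normalized by
\begin{equation}
(2\pi)^{-d}\int(1-\cos k\cdot r)\,Z(k)\,dk=\frac{|r|^\gamma}{\gamma d}\ .\label{Znorm}
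\end{equation}
For a homogeneous field with $\av{\theta_0(0)\theta_0(r)}=\int e^{ik\cdot r}\mu(dk)$, set
\begin{equation}
I=\int Z(k)\,\mu(dk)\ .
\end{equation}
This is the weighted integral of \cite{CPP}. For a rapidly decaying covariance of zero integral it equals $-J_1/\gamma d$. Define the rescaled field
\begin{equation}
\Theta_t(x)=t^{(d+\gamma)/2\gamma}\,\theta(t^{1/\gamma}x,t)\ .
\end{equation}
By the {\em scaling limit} we mean that $t\to\infty$ and $\Lambda/t^{1/\gamma}\to\infty$, at arbitrary rates.

\begin{theorem}\label{T2}
There is a homogeneous, isotropic, non-Gaussian field $\Xi$ with finite moments, depending only on $d$ and $\xi$, such that
\begin{equation}
\av{e^{i(\Xi,f)}}=\lim_{\Lambda\to\infty}\av{e^{-\eps_f(1)/2}}\ .\label{Xi}
\end{equation}
Let $\theta_0$ be any ergodic homogeneous field of finite variance. In the scaling limit the following hold.

(a) If $I<\infty$, the finite-dimensional distributions and the covariance of $\Theta_t$ converge to those of $\sqrt I\,\Xi$. If $I=\infty$, then $\av{\Theta_t^2}\to\infty$.

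(b) If $\theta_0$ has finite moments of all orders and $\mu$ vanishes near $k=0$, then for every $n$
\begin{equation}
t^{n(d+\gamma)/2\gamma}\,C^{(n)}(t^{1/\gamma}x_1,\dots,t^{1/\gamma}x_n,t)\to I^{n/2}\av{\Xi(x_1)\cdots\Xi(x_n)}\ ,\label{allorders}
\end{equation}
locally uniformly, coinciding points included.
\end{theorem}

Part (b) covers the Gaussian field with spectrum on a ring, which is the infinite-volume version of the data of \cite{CPP}. It also covers every bounded periodic pattern of zero mean, placed at a uniformly random position.

In infinite space a Fourier amplitude needs a window. Fix a nonzero radial Schwartz function $v$, let $f_k(x)=|k|^{d/2}v(|k|x)e^{-ik\cdot x}$, and put $\theta(k,t)=(\theta_t,f_k)$. For a localized solution no window is needed, and we write $\hat\phi_t(k)=(\phi_t,e^{-ik\cdot x})$.

\begin{theorem}\label{T3}
Let $N\ge1$. Under the assumptions of Theorem \ref{T2}(b), in the scaling limit with $kt^{1/\gamma}\ne0$ fixed,
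\begin{equation}
t^N\av{|\theta(k,t)|^{2N}}\to I^N H^{(2N)}(|k|t^{1/\gamma})\ ,\qquad H^{(2N)}(|k|)=\av{|(\Xi,f_k)|^{2N}}>0\ .\label{fused}
\end{equation}
For the localized solution with $\Lambda\ge1$ fixed, as $k\to\infty$ in any fixed direction,
\begin{equation}
\av{|\hat\phi_1(k)|^{2N}}/Z(k)^N\to N!\,\av{\eps_f(1)^N}\ .\label{rayleigh}
\end{equation}
\end{theorem}

In the proofs $p$ is an even integer. The constants implied by $\lesssim$ may depend on $d,\xi,p,f$ and on a bound for the time argument of $\phi$. They never depend on $\Lambda$.

\section{The 2nd order structure in a single realization}

In this section $\Lambda\ge1$, and we prove Theorem \ref{T1}.

\subsection{Exact solutions of the 2-point equation}

In polar coordinates
\begin{equation}
M_\infty=r^{1-d}\partial_r\,r^{d-1+\xi}\partial_r+\Big(1+\frac{\xi}{d-1}\Big)r^{-\gamma}\Delta_{\rm sphere}\ .
\end{equation}
Direct substitution shows that the known functions \cite{BGK,EX}
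\begin{equation}
g_s(r)=c\,s^{-d/\gamma}e^{-|r|^\gamma/\gamma^2s}\ ,\qquad W_s=-\partial_sg_s
\end{equation}
solve $\partial_sw=M_\infty w$. We fix $c$ by $\int g_s=1$. Since $M_\infty|r|^\gamma=\gamma d$, we have $\int|r|^\gamma g_s=\gamma d\,s$.

Let $Y$ be a spherical harmonic of even degree $l\ge2$. Then $|r|^\sigma Y$ is a zero mode when $\sigma>0$ solves
\[
\sigma(\sigma+d-\gamma)=\Big(1+\frac{\xi}{d-1}\Big)l(l+d-2)\ .
\]
The right side exceeds $\gamma d$, so $\varrho=\sigma/\gamma-1>0$. Put $W^Y_s=s^{-1-\sigma/\gamma}|r|^\sigma Yg_s$. Substitution shows that $s^{-\varrho}W^Y_s$ is again a solution.

We treat $W_s$ and $W_s^Y$ together, taking $\varrho=0$ for $W_s$. Each has the form $s^{-1-d/\gamma}w(r/s^{1/\gamma})$, where $w$ is even, rapidly decaying and of zero integral.

\subsection{Fluctuations of quadratic functionals}

For even $w$ let $Q_w(\phi)=\iint w(x-y)\phi(x)\phi(y)\,dx\,dy$. If $\int w=0$, then $Q_w(\phi_t)=-\frac12\int wS_t$. For smooth $w$, It\^o's formula gives
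\begin{equation}
dQ_w(\phi_t)=Q_{M_\Lambda w}(\phi_t)\,dt+d{\cal N}\ ,\qquad
d{\cal N}=-\frac12\int dr\,\nabla w(r)\cdot\int dx\,|\delta_r\phi_t(x)|^2\,\delta_r\,dB(x)\ .\label{itoQ}
\end{equation}
In the martingale we wrote $2\phi(x)\phi(y)=\phi(x)^2+\phi(y)^2-(\phi(x)-\phi(y))^2$. The first two terms drop out because $B$ is divergence free.

Equation (\ref{itoQ}) extends to the kernels of Sect.~III\,A. Their derivatives of order $j=1,2$ are $O(|r|^{\gamma-j})$ at the origin. Flattening them in a small ball therefore changes $w$, $\nabla w$ and $M_\Lambda w$ by amounts that are small in $L^1$.

Put $n=|\delta_r\phi_t|^2$. Each component of the inner integral in (\ref{itoQ}) has quadratic variation per unit time at most
\begin{align}
\int|e^{iq\cdot r}-1|^2\rho_\Lambda|\hat n|^2dq
&\lesssim|r|^2\int|q|^{\gamma-d}|\hat n|^2dq\nonumber\\
&\propto|r|^2\iint\frac{n(x)n(y)}{|x-y|^\gamma}\,dx\,dy\ \lesssim\ |r|^2\,|n|_1^{2-\gamma/d}\,|n|_\infty^{\gamma/d}\ .
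\end{align}
The last step follows by splitting the integral at $|x-y|=(|n|_1/|n|_\infty)^{1/d}$. Now $|n|_1=S_t(r)$, and $|n|_\infty$ is bounded by (\ref{max}). Minkowski's inequality gives
\begin{equation}
\Big(\frac{d[{\cal N}]}{dt}\Big)^{1/2}\lesssim\int|r|\,|\nabla w(r)|\,S_t(r)^\alpha\,dr\ ,\qquad\alpha=1-\frac{\gamma}{2d}\ .\label{QV}
\end{equation}
Since $\gamma<d$, the number $\eta=\alpha-\frac12$ is positive. This gain is the source of self-averaging.

Let $G(t,s)=Q_{W_s}(\phi_t)$, and define $G^Y$ in the same way. Suppose that for some $\beta\in[0,1]$
\begin{equation}
\|S_t(r)\|_p\lesssim|r|^{\gamma\beta}\quad\mbox{for all $r$ and $t$}\ .\label{hyp}
\end{equation}
This holds for $\beta=0$ by (\ref{max}). Apply (\ref{itoQ}) for $t-h\le t'\le t$ to the kernel $(s/s')^\varrho W_{s'}$, where $s'=s+t-t'$. The time derivative of the kernel cancels $M_\infty$. The remaining kernel $(M_\Lambda-M_\infty)W_{s'}$ has zero integral and is controlled by (\ref{Ddiff}). With (\ref{QV}) and the Burkholder-Davis-Gundy inequality we obtain, for $G$ and for $G^Y$,
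\begin{equation}
\Big\|G(t,s)-\Big(\frac{s}{s+h}\Big)^\varrho G(t-h,s+h)\Big\|_p\lesssim
\Lambda^{-\gamma}\int_s^{s+h}s'^{\,\beta-1}ds'+\Big(\int_s^{s+h}s'^{\,2\alpha\beta-2}ds'\Big)^{1/2}.\label{step}
\end{equation}
To return from $G$ to $S_t$ we use
\begin{equation}
\int_0^sG(t,s')\,ds'=\frac12\int g_sS_t\ ,\qquad S_t(r)\lesssim\int g_{|r|^\gamma}S_t\ .\label{back}
\end{equation}
The inequality comes from averaging $S_t(r)\le2S_t(r')+2S_t(r-r')$ over $|r'|\le|r|$.

Take $h=t$ in (\ref{step}). Since $S_0(r)\lesssim|r|^2$, we have $|G(0,s)|\lesssim s^{\xi/\gamma}$. Hence $\|G(t,s)\|_p\lesssim s^{\beta'-1}$ for $s\le1$, whenever $0<\beta'\le1$ and $\beta'<\alpha\beta+\frac12$. By (\ref{back}), and by (\ref{max}) for $|r|>1$, the bound (\ref{hyp}) then holds with $\beta'$. Because $\alpha\beta+\frac12\ge\beta+\eta$, finitely many steps lead to $\beta=1$.

With $\beta=1$ the right side of (\ref{step}) is $O((s+h)^\eta)$. One more use of (\ref{back}) gives a bound that improves at short times:
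\begin{equation}
\|S_t(r)\|_p\lesssim|r|^\gamma\,(t+|r|^\gamma)^{2\delta}\quad(|r|\le1)\ ,\qquad 2\delta=\min(\eta,\xi/\gamma)\ .\label{short}
\end{equation}

\subsection{The instantaneous Yaglom law}

By (\ref{step}), $G(t-s,s)$ is Cauchy in every $L^p$ as $s\to0$. We call its limit $\eps_f(t)$. It is adapted, has bounded moments, and satisfies
\begin{equation}
\|G(t,s)-\eps_f(t+s)\|_p\lesssim s^\eta\ .\label{Geps}
\end{equation}
From (\ref{hyp}) with $\beta=1$ we get $\|\partial_sG\|_p\lesssim1/s$. Comparing $G(t-s,s+h)$ with $G(t-s,s)$ at $s=\sqrt h\le\min(1,t)$ yields
\begin{equation}
\|\eps_f(t+h)-\eps_f(t)\|_p\lesssim h^{\eta/2}\ .\label{holder}
\end{equation}
Kolmogorov's criterion provides a continuous version. In the anisotropic sectors, (\ref{step}) with $h=\sqrt s$ shows that $G^Y(t,s)\to0$ as $s\to0$, since $\varrho>0$.

Now consider the even function
\[
\Sigma_\lambda(r)=\lambda^{-\gamma}S_t(\lambda r)-\frac{2}{\gamma d}\,\eps_f(t)\,|r|^\gamma\ ,\qquad\|\Sigma_\lambda(r)\|_p\lesssim|r|^\gamma\ .
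\]
By (\ref{back}), (\ref{Geps}) and (\ref{holder}), $\int g_s\Sigma_\lambda\to0$ in $L^p$ as $\lambda\to0$. Also $\int W_s^Y\Sigma_\lambda=-2G^Y(t,\lambda^\gamma s)\to0$.

The functions $g_s$ and $W_s^Y$ span a dense subspace of the even functions in $L^1(|r|^\gamma dr)$. Indeed, if an even function bounded by $|r|^\gamma$ annihilates all of them, each of its spherical components has zero Laplace transform in the variable $|r|^\gamma$, and so vanishes. Thus $\int w\Sigma_\lambda\to0$ for every even $w$ in that space.

The inequality $|S_t(r)^{1/2}-S_t(r')^{1/2}|\le S_t(r-r')^{1/2}$ shows that the maps $r\mapsto\Sigma_\lambda(r)\in L^p$ are equicontinuous on bounded sets. They therefore tend to zero uniformly on the unit sphere. This is (\ref{yaglom}), and every estimate used has the stated uniformity.

Finally take $w=g_s$ in (\ref{itoQ}). In $L^p$, the drift is $-G(t,s)+O(s)$ and the martingale is $O(s^\alpha)$. Letting $s\to0$ gives the energy identity. Theorem \ref{T1} is proved.

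\section{The multi-point propagators}

\subsection{Splitting the velocity}

Let $L>0$ and $\Lambda\ge L$. From now on $\phi$ is the solution with outer scale $\Lambda/L$, and we set
\begin{equation}
\psi_u(x)=L^{(\gamma-d)/2}\,\phi_{u/L^\gamma}(x/L)\ ,\qquad 0\le u\le L^\gamma\ .
\end{equation}
This solves (\ref{ito}) with outer scale $\Lambda$. For a homogeneous initial field $\theta$, the adjoint property gives the equalities in law
\begin{equation}
(\theta_u,\psi_0)\overset{\rm law}{=}(\theta,\psi_u)\ ,\qquad
(\Theta_t,f)\overset{\rm law}{=}(\theta,\psi_t)\quad\mbox{for }t=L^\gamma\ .\label{dual}
\end{equation}
All the multi-point propagators are thus encoded in the moments of $(\theta,\psi_t)$.

Fix a smooth radial cutoff $0\le\chi\le1$, equal to 1 for $|k|\le\frac12$ and to 0 for $|k|\ge1$. Let $P_\lambda$ be the Fourier multiplier $\chi(k/\lambda)$, and let $\Psi=(\psi-P_1\psi,\nabla P_1\psi)$. By Plancherel's theorem, $|\Psi|_2^2\lesssim\int_{|r|\le1}|\delta_r\psi|_2^2\,dr$. Equations (\ref{short}) and (\ref{max}) then give
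\begin{equation}
\big\|\,|\Psi_u|_2\big\|_p\lesssim\Big(\frac{1+u}{L^\gamma}\Big)^\delta\ \ (L\ge1)\ ,\qquad
|\Psi_u|_\infty\lesssim L^{(\gamma-d)/2}\ ,\qquad|\psi_u|_1\lesssim L^{(d+\gamma)/2}\ .\label{Psi}
\end{equation}

Fix $k_*\ge2$; constants may depend on it. Call a homogeneous field $\theta$ {\em admissible} if $\|\theta\|_p<\infty$ and its spectrum lies in $\frac12\le|k|\le k_*$.

For $1\le R\le\Lambda$, split $B$ into independent parts $B^\flat$ and $B^\sharp$ with spectra $\rho^\flat=\chi(Rq)\rho_\Lambda$ and $\rho^\sharp=\rho_\Lambda-\rho^\flat$. These contain the scales above and below $R$. The same superscripts label $K$, $D$ and $\nu$. Uniformly in $\Lambda$,
\begin{equation}
\nu^\sharp\asymp R^\xi\ ,\qquad\rho^\sharp\lesssim R^{d+\xi}\ ,\qquad\int|q|^2\rho^\flat dq\lesssim R^{-\gamma}\ .\label{split}
\end{equation}
For admissible $\theta$, let $\bt_s$ be the average of $\theta_s$ over $B^\sharp$. It solves
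\begin{equation}
d\bt+dB^\flat\cdot\nabla\bt=\nu\Delta\bt\,ds\ ,\qquad\bt_0=\theta\ ,\label{bar}
\end{equation}
which describes advection by a smooth flow with molecular diffusivity $\nu^\sharp$. Thus $\bt_s(x)$ is an average of $\theta$ over backward trajectories \cite{Kun}. All spatial derivatives of $B^\flat$ have covariances bounded uniformly in $R$ and $\Lambda$. So the derivatives of the trajectories have uniformly bounded moments, and
\begin{equation}
\|\nabla^j\bt_s\|_p\lesssim\|\theta\|_p\ ,\qquad j=0,1,2,\quad s\le1\ .\label{grad}
\end{equation}

For large $R$, the field $\bt$ is damped before it can reach small wave numbers.

\begin{lemma}\label{L1}
For $s\le1$ and every $n$, $\ \|P_{1/4}\bt_s\|_p+\|\bt_1\|_p\le c_nR^{-n}\|\theta\|_p$.
\end{lemma}

\Proof The spectrum $\mu_s$ of $\bt_s$ obeys the Fourier transform of the 2-point equation,
\begin{equation}
\frac{d}{ds}\int V\,d\mu_s=\int\Big[\int\rho^\flat(q)|\Pi(q)k|^2\big(V(k+q)-V(k)\big)dq-2\nu^\sharp|k|^2V(k)\Big]\mu_s(dk)\ .\label{master}
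\end{equation}
Take $V=\exp(-aR\sqrt{1+|k|^2})$ with $0<a\le1$. The kernel is even in $q$ and supported in $|q|\le1/R$. By Taylor's formula and (\ref{split}), the inner integral is $O(aR^\xi|k|^2V)$. For a small fixed $a$ the bracket is therefore nonpositive. Using this $V$, and then $V=1$, we find for some $c>0$
\begin{equation}
\mu_s(|k|\le\tfrac14)\le e^{-cR}\|\theta\|_2^2\ ,\qquad
\mu_s(\mathbb R^d)\le(e^{-\nu^\sharp s/8}+e^{-cR})\|\theta\|_2^2\ .\label{mass}
\end{equation}
This proves the case $p=2$. The argument works equally for spectra in $|k|\ge\frac13$.

Now precede both maps by a smooth compactly supported multiplier that equals 1 on the admissible annulus and vanishes for $|k|\le\frac13$. The resulting linear maps act on all homogeneous fields and are bounded for $p=\infty$. The Riesz-Thorin theorem gives the other $p$. \Done

Next we drive $\bt$ and $\psi$ by {\em independent} velocities, and put $X_s=(\bt_s,\psi_{u-s})$ for $s\le\tau=\min(1,u)$. The following identity is an instance of the duality method for Markov processes \cite{EK}. It removes exactly the sweeping by large eddies, which diverges with $\Lambda$.

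\begin{lemma}\label{L2}
For $F(x)=x^p$ or $F(x)=e^{ix}$,
\begin{equation}
\frac{d}{ds}\av{F(X_s)}=-\frac12\av{F''(X_s)\Gamma_s}\ ,\qquad
\Gamma_s=\iint K^\sharp(x-y):U(x)\otimes U(y)\,dx\,dy\ ,\label{ident}
\end{equation}
where $U=\psi_{u-s}\nabla\bt_s$. The same holds conditionally on the velocity that drives $\psi$ up to time $u-\tau$.
\end{lemma}

\Proof Consider $\av{F((\bt_s,\psi_{u'}))}$ as a function of two times. By (\ref{ito}) and (\ref{bar}), the pairing has the same drift $\nu(\Delta\bt,\psi)$ in $s$ as in $u'$. Its martingale part is $-(dB^\flat,\psi\nabla\bt)$ in $s$, and $(dB,\psi\nabla\bt)$ in $u'$. It\^o's formula gives both partial derivatives. They are finite and continuous by (\ref{grad}), since $|\psi|_1$ and $K$ are bounded. Their difference contains only $K^\flat-K=-K^\sharp$. \Done

Since $K^\sharp$ is divergence free, we may subtract the gradient $\nabla(\bt P_1\psi)$ from $U$ and use instead
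\begin{equation}
U=(\psi-P_1\psi)\nabla\bt-\bt\,\nabla P_1\psi\ .\label{U}
\end{equation}
Then (\ref{split}), (\ref{grad}) and independence give
\begin{equation}
\|\Gamma_s\|_{p/2}\lesssim R^{d+\xi}\,\|\theta\|_p^2\,\big\|\,|\Psi_{u-s}|_2\big\|_p^2\ .\label{Gam}
\end{equation}
For $F=x^p$, Lemma \ref{L2} and H\"older's inequality imply $\|X_0\|_p^2\le\|X_\tau\|_p^2+(p-1)\int_0^\tau\|\Gamma_s\|_{p/2}ds$. Hence, for $1\le R\le L$,
\begin{equation}
\|(\theta,\psi_u)\|_p\le\|(\bt_\tau,\psi_{u-\tau})\|_p+{\rm const}\;R^{(d+\xi)/2}\Big(\frac{1+u}{L^\gamma}\Big)^\delta\|\theta\|_p\ .\label{key}
\end{equation}

\subsection{Bounds of all orders}

\begin{proposition}\label{P1}
For admissible $\theta$, and all $L>0$, $\Lambda\ge L$ and $u\le L^\gamma$,
\begin{equation}
\|(\theta,\psi_u)\|_p\lesssim\|\theta\|_p\ .\label{khin}
\end{equation}
If moreover $u\ge1$ and $L\ge R$, then $\|(\bt_1,\psi_{u-1})\|_p\lesssim\omega(R)\|\theta\|_p$, where $\omega(R)\to0$ as $R\to\infty$.
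\end{proposition}

\Proof {\em Short times.} Let $u\le1\le L$. In (\ref{key}) take $R=L^a$, with $0<a\le1$ so small that the last term is $O(L^{-\delta_1})\|\theta\|_p$ for some $0<\delta_1\le1$. The other term involves
\[
(\bt_u,\psi_0)=(P_{1/4}\bt_u,\psi_0)+(\bt_u,(1-P_{1/4})\psi_0)\ .
\]
Both parts are smaller than any power of $1/L$: the first by Lemma \ref{L1}, the second because $f$ is a Schwartz function. So
\begin{equation}
\|(\theta_u,\psi_0)\|_p=\|(\theta,\psi_u)\|_p\lesssim L^{-\delta_1}\|\theta\|_p\ ,\qquad u\le1\le L\ .\label{st}
\end{equation}

{\em The remainder $\bt_1$.} Apply (\ref{st}) with $u=1$, $L=1/\lambda$, and $f$ the kernel of $P_1$. Since $\bt_1$ is a conditional average of $\theta_1$, we get for every $R$
\begin{equation}
\|P_\lambda\bt_1\|_p\le\|P_\lambda\theta_1\|_p\lesssim\lambda^{(d+\gamma)/2+\delta_1}\|\theta\|_p\ ,\qquad 1/\Lambda\le\lambda\le1\ .\label{low}
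\end{equation}
Let now $u\ge1$ and $L\ge R$. Choose the integer $j_0$ with $1/L\le2^{j_0}<2/L$, and write
\[
\bt_1=P_{2^{j_0}}\bt_1+\sum_{j\ge j_0}b_j\ ,\qquad b_j=(P_{2^{j+1}}-P_{2^j})\bt_1\ .
\]
By (\ref{low}) and (\ref{Psi}), the first term paired with $\psi_{u-1}$ is $O(R^{-\delta_1})\|\theta\|_p$. For the others, combine Lemma \ref{L1} with (\ref{low}) if $j<0$, and with (\ref{grad}) if $j\ge0$:
\[
\max(1,2^{-j(d+\gamma)/2})\,\|b_j\|_p\lesssim a_j\|\theta\|_p\ ,\qquad
a_j=\min\big(2^{-|j|\delta_1},\,2^{|j|(d+\gamma)/2}R^{-1}\big)\ .
\]
Put $\omega(R)=R^{-\delta_1}+\sum_{j\in\mathbb Z}a_j$. It tends to zero by dominated convergence.

{\em Closing the estimate.} Let $m(L)$ be the best constant in (\ref{khin}) for a given $L$. By (\ref{Psi}), $m(L)\lesssim L^{(d+\gamma)/2}$. Hence
\[
m_*=\sup_L\ (1+L/L_0)^{-(d+\gamma)/2}\,m(L)
\]
is finite for each $L_0>0$. The field $b_j(2^{-j}x)$ is admissible and independent of $\psi$. A change of variables gives
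\[
\|(b_j,\psi_{u-1})\|_p\le2^{-j(d+\gamma)/2}\,m(2^jL)\,\|b_j\|_p\ .
\]
Summing over $j$ we obtain, with a constant independent of $L_0$ and $R$,
\begin{equation}
\|(\bt_1,\psi_{u-1})\|_p\lesssim\omega(R)\big[1+m_*(1+L/L_0)^{(d+\gamma)/2}\big]\|\theta\|_p\ .\label{rem}
\end{equation}
Insert this in (\ref{key}). Use (\ref{Psi}) when $L\le R$, and (\ref{st}) when $u\le1\le L$. The result is $m_*\le c_R+{\rm const}\;\omega(R)\,m_*$. For a large fixed $R$ this bounds $m_*$ independently of $L_0$. Letting $L_0\to\infty$ proves (\ref{khin}), and (\ref{rem}) gives the second claim. \Done

We record two consequences. First, apply (\ref{khin}) to the plane wave $\sqrt2\cos(k\cdot x+\vartheta)$ with $|k|=1$ and uniform phase $\vartheta$. After rescaling, $\av{|\hat\psi_u(k)|^2}\lesssim Z(k)$ for all $k$. Hence every homogeneous field satisfies
\begin{equation}
\av{(\theta,\psi_u)^2}=\int\av{|\hat\psi_u(k)|^2}\,\mu(dk)\lesssim I\ .\label{Ibound}
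\end{equation}
Second, (\ref{khin}) extends to all fields whose spectrum avoids a given neighborhood of $k=0$. Indeed, the dyadic piece at wave number $2^j$ contributes $O(2^{-j(d+\gamma)/2})\|\theta\|_p$.

\subsection{The conditionally Gaussian limit}

The correlations of the initial field need not decay. The next lemma shows that the large eddies make them decay, by randomizing the relative phase of distant regions.

\begin{lemma}\label{L3}
Let $\theta$ be admissible, bounded and ergodic. Fix $R$, $0<s\le1$, $r$ and $r'$. Then
\[
c_s(z,r,r')={\rm Cov}\big(\bt_s(0)\bt_s(r),\ \bt_s(z)\bt_s(z+r')\big)\to0
\]
when $|z|$ and $\Lambda$ both tend to infinity. The same holds if some factors are replaced by first derivatives.
\end{lemma}

\Proof The last claim follows from the first by difference quotients and (\ref{grad}).

Start four particles at $0,r,z,z+r'$, moving by $dy_i=dB^\flat(y_i)+\sqrt{2\nu^\sharp}\,d\beta_i$ with independent Brownian motions $\beta_i$. Put $r_u=y_2-y_1$, $r'_u=y_4-y_3$ and $z_u=y_3-y_1$. If $\bar C_s$ is the covariance of $\bt_s$, then
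\begin{equation}
c_s(z,r,r')=\av{c_0(z_s,r_s,r'_s)}+{\rm Cov}\big(\bar C_0(r_s),\bar C_0(r'_s)\big)\ .\label{two}
\end{equation}
Since $|D^\flat(x)|\lesssim\min(|x|^2,|x|^\xi)$, the moments of $r_u$ and $r'_u$ are bounded uniformly in $z$ and $\Lambda$.

Fix $k\ne0$ and let $A(z)=k\cdot D^\flat(z)k+2\nu^\sharp|k|^2$. Averaging over the direction of $q$ shows that every eigenvalue of $D^\flat(z)$ is comparable to $\int\min(1,|q|^2|z|^2)\rho^\flat dq$. Thus $A(z)\to\infty$ in our limit, while $A(z)=O(|z|^\xi)$.

The function $(k\cdot D^\flat k)^{1/2}$ is subadditive, since it is proportional to the standard deviation of an increment of a homogeneous field. Gronwall's lemma therefore gives $\av{|z_u-z|^2}=O(A(z))$ for $u\le1$. By subadditivity again,
\[
\av{|A(z_u)^{1/2}-A(z)^{1/2}|^2}=O(\av{|z_u-z|^\xi})=O(A(z)^{\xi/2})\ .
\]
Consequently
\begin{equation}
\av{|A(z_u)-A(z)|}=o(A(z))\ ,\qquad|z_u|\to\infty\ \mbox{in probability}\ ,\label{Az}
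\end{equation}
uniformly for $u\le1$.

Consider the second term of (\ref{two}). The processes $\bar C_{s-u}(r_u)$ and $\bar C_{s-u}(r'_u)$ are martingales, and $\nabla\bar C$ is bounded. The cross-variation rate of $r_u$ and $r'_u$ is a mixed second difference of $K^\flat$ at $z_u$, so it is $O(|r_u||r'_u|)$. By the Riemann-Lebesgue lemma $\nabla\nabla K^\flat$ vanishes at infinity. This is uniform in $\Lambda$, because the functions $|q|^2\rho^\flat$ form a precompact set in $L^1$. By (\ref{Az}) the second term tends to zero.

For the first term, note that $c_0(z,r,r')$ is bounded, and continuous in $(r,r')$ uniformly in $z$. Up to an arbitrarily small error we may replace it by a finite sum of terms $H(r,r')\,c_0(z,r_1,r_2)$, with $H\in C_c^\infty$ and $r_1,r_2$ fixed. By the spectral theorem for translations, $c_0(\cdot,r_1,r_2)$ is the Fourier transform of a finite complex measure. By ergodicity this measure has no atom at $k=0$.

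It remains to show that $\Phi(u)=\av{e^{ik\cdot z_u}H(r_u,r'_u)}$ tends to zero at $u=s$, for each $k\ne0$. It\^o's formula and (\ref{Az}) give
\[
\Phi'(u)=-\av{A(z_u)e^{ik\cdot z_u}H}+O\big(1+\av{A(z_u)^{1/2}}\big)=-A(z)\Phi(u)+o(A(z))\ .
\]
Since $A(z)\to\infty$ and $s>0$, it follows that $\Phi(s)\to0$. \Done

\begin{proposition}\label{P2}
Let $\theta$ be ergodic and homogeneous, with finite variance and $I<\infty$. Then, as $t=L^\gamma\to\infty$ and uniformly in $\Lambda\ge L$,
\begin{equation}
\av{e^{i(\theta,\psi_t)}}-\av{e^{-I\eps_f(1)/2}}\to0\ .\label{clt}
\end{equation}
Here $\eps_f$ refers to the outer scale $\Lambda/L$.
\end{proposition}

\Proof We can approximate $\theta$ in the norm $\sqrt I$ by applying a smooth multiplier supported in a compact annulus. We can then approximate again by applying that multiplier to a truncation of $\theta$. The resulting field is bounded and ergodic. By (\ref{Ibound}) and a change of units, we may thus assume that $\theta$ is bounded and admissible.

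We use Lemma \ref{L2} with $u=t$. We first let $L\to\infty$ at fixed $R$, and then let $R\to\infty$.

{\em $\Gamma_s$ is self-averaging.} Let $\av{\cdot}'$ denote the average over $\bt$ at fixed $\psi$. By (\ref{U}), $\Gamma_s$ is a finite sum of terms
\[
\int dr\,K^\sharp_{ab}(r)\int dx\;O_r(x)\,\Psi_i(x)\Psi_j(x+r)\ .
\]
Here $O_r(x)$ is the product of a component of $(\bt_s,\nabla\bt_s)$ at $x$ with one at $x+r$. The kernel $K^\sharp$ decays rapidly, uniformly in $\Lambda$. For any $z_*$, the conditional variance of the inner integral is at most
\[
\sup_{|z|\ge z_*}\big|{\rm Cov}(O_r(0),O_r(z))\big|\;|\Psi|_2^4+{\rm const}\;z_*^d\,|\Psi|_\infty^2\,|\Psi|_2^2\ .
\]
By (\ref{Psi}), $|\Psi|_2$ has bounded moments and $|\Psi|_\infty\to0$. Let $L\to\infty$ and then $z_*\to\infty$. Lemma \ref{L3} and dominated convergence in $r$ give $\|\Gamma_s-\av{\Gamma_s}'\|_1\to0$ for each $s>0$.

{\em Its mean is the dissipation rate.} From (\ref{ident}), $\av{\Gamma_s}'=Q_w(\psi_{t-s})$ with $w=-\nabla\cdot(K^\sharp\nabla\bar C_s)$. This kernel is even, has zero integral, and decays rapidly, uniformly in $\Lambda$. Put $\eps'=\eps_f(1-1/t)$. Theorem \ref{T1}, together with (\ref{hyp}) for $\beta=1$ and (\ref{holder}), now gives
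\begin{equation}
\|\Gamma_s-J(s)\,\eps'\|_1\to0\ ,\qquad J(s)=-\frac1{\gamma d}\int|r|^\gamma w(r)\,dr\ .\label{lln}
\end{equation}
By (\ref{Znorm}),
\[
J(s)=\int T(k)\,\mu_s(dk)\ge0\ ,\qquad T(k)=\int\rho^\sharp(q)\,|\Pi(q)k|^2\,Z(k+q)\,dq\ .
\]

{\em The total weight is $I$.} Note that $|\Pi(q)k|\le\min(|k|,|k+q|)$. For $|k|\le\frac14$ this gives $T\lesssim R^{d+\xi}$, so that region is negligible by (\ref{mass}). For $|k|\ge\frac14$, the same inequality shows that the set $|k+q|\le|k|/2$ contributes $O(1)$ to $T$. The matrix density $\rho^\sharp\Pi/2\nu^\sharp$ has integral ${\bf 1}$ and concentrates at $q=0$ as $R\to\infty$. Hence $T(k)/\nu^\sharp\to2|k|^2Z(k)$ uniformly on $|k|\ge\frac14$, where the limit is bounded.

By (\ref{master}) and (\ref{split}), $\mu_{s/\nu^\sharp}\to e^{-2s|k|^2}\mu$ weakly for each $s$; tightness comes from (\ref{grad}). The bound (\ref{mass}) justifies integrating in time. Therefore, as $R\to\infty$ and uniformly in $\Lambda\ge R$,
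\begin{equation}
\int_0^1J(s)\,ds\to\int\mu(dk)\int_0^\infty2|k|^2Z(k)\,e^{-2s|k|^2}ds=I\ .\label{JI}
\end{equation}

{\em Conclusion.} The variable $\eps'$ depends only on the velocity that drives $\psi$ up to time $t-1$. Put ${\cal E}_s=\exp\big(iX_s-\frac12\eps'\int_0^sJ\big)$, so that $|{\cal E}_s|\le1$. Lemma \ref{L2} gives
\[
\frac{d}{ds}\av{{\cal E}_s}=\frac12\av{(\Gamma_s-J(s)\eps')\,{\cal E}_s}\ .
\]
By (\ref{lln}) and (\ref{Gam}), $\av{{\cal E}_1}-\av{{\cal E}_0}\to0$ as $L\to\infty$. Here $\av{{\cal E}_0}$ is the first term of (\ref{clt}). In ${\cal E}_1$ we have $\|X_1\|_2\lesssim\omega(R)\|\theta\|_2$ by Proposition \ref{P1}. Letting $R\to\infty$ and using (\ref{JI}) and (\ref{holder}) proves (\ref{clt}). \Done

\section{The scaling forms}

\subsection{Removing the outer scale}

We show that the law of $\eps_f(1)$ converges as the outer scale $\Lambda$ of $\phi$ tends to infinity. By (\ref{Geps}), it suffices to prove convergence of the moments of the bounded variable $G(1-s,s)$ for each $s>0$. These moments are integrals of bounded functions against
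\[
F^\Lambda_t=\int\av{\phi_t(x_1+y)\cdots\phi_t(x_n+y)}\,dy\ ,
\]
regarded as a function of the differences $x_i-x_n\in\mathbb R^d$. On such functions the operator in (\ref{hopf}) has the quadratic form
\[
{\cal Q}_\Lambda(F)=\frac12\int dx\int dq\,\rho_\Lambda(q)\,\Big|\Pi(q)\sum_ie^{iq\cdot x_i}\nabla_iF\Big|^2\ .
\]
It is closable on $C_c^\infty$, being the form of a nonnegative symmetric operator.

We use the monotone convergence theorem for nonnegative closed forms \cite{Sim}. If they increase to a densely defined form, their semigroups converge strongly. If they decrease to a closable form, the semigroups converge strongly to that of its closure.

Replacing $B$ by $\sqrt{1-a}\,B$ in (\ref{ito}) makes the equation for $F_t^\Lambda$ uniformly parabolic. It multiplies the $j$th Wiener chaos of $\phi_t$ by $(1-a)^{j/2}$, so the solutions converge in mean square as $a\to0$. Up to the factor $1-a$, the corresponding forms decrease to ${\cal Q}_\Lambda$. Thus $F^\Lambda_t$ evolves by the semigroup of the closure of ${\cal Q}_\Lambda$.

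These closures increase with $\Lambda$. They stay bounded on each $F\in C_c^\infty$, because $\sum_i\nabla_iF=0$ removes the divergence at $q=0$. So $F_t^\Lambda$ converges in $L^2$.

It also converges in $L^1$. Indeed, it is dominated by the corresponding function for $|f|$. That function has uniformly bounded first moments, since $M_\Lambda\sqrt{1+|r|^2}\lesssim\sqrt{1+|r|^2}$. This proves that the limit in (\ref{Xi}) exists.

Now apply Proposition \ref{P2} to all multiples of $f$. Whenever $I<\infty$, the variable $(\Theta_t,f)/\sqrt I$ converges in law in the scaling limit, with characteristic function given by (\ref{Xi}). (The case $I=0$ is trivial.) In case (b), Proposition \ref{P1} gives convergence of all moments. In case (a), the second moments converge by approximation, using (\ref{Ibound}).

\subsection{Values at points}

We need a smoothing estimate. Let $\Lambda\ge1$ and let $\theta_0$ be any homogeneous field. Test the 2-point equation against $W_{s+1/2-t}$ for $0\le t\le\frac12$. By (\ref{Ddiff}),
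\[
|(C^{(2)}(\cdot,\tfrac12),W_s)|\lesssim\log(2/s)\,\|\theta_0\|_2^2\ ,\qquad s\le1\ .
\]
Integrating in $s$ as in (\ref{back}) gives $\|\delta_r\theta_{1/2}\|_2\lesssim|r|^{\gamma/4}\|\theta_0\|_2$. Interpolation with the maximum principle, a device also used in \cite{DGP}, and rescaling yield
\begin{equation}
\|\delta_r\theta_t\|_p\lesssim(|r|/t^{1/\gamma})^{\gamma/2p}\,\|\theta_{t/2}\|_p\ ,\qquad t\le\Lambda^\gamma\ .\label{smooth}
\end{equation}

Take $p=2$ in case (a), and any $p$ in case (b). Split $\theta_t$ at the wave number $\lambda t^{-1/\gamma}$. Bound the low part by (\ref{dual}) with (\ref{Ibound}) or (\ref{khin}), and the high part by (\ref{smooth}):
\[
\|\theta_t\|_p\le c_\lambda\,t^{-(d+\gamma)/2\gamma}+{\rm const}\;\lambda^{-\gamma/2p}\,\|\theta_{t/2}\|_p\ ,\qquad0<t\le\Lambda^\gamma\ .
\]
Choose $\lambda$ so that the last coefficient is smaller than $2^{-(d+\gamma)/2\gamma}$. Iterating, and using $\|\theta_t\|_p\le\|\theta_0\|_p$, we find that $\|\Theta_t\|_p$ is bounded. By (\ref{smooth}), $\|\delta_r\Theta_t\|_p=O(|r|^{\gamma/2p})$ uniformly.

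Point values of $\Theta_t$ are therefore uniform $L^p$ limits of smeared values. The convergence found in Sect.~V\,A passes to finite-dimensional distributions and to correlation functions, locally uniformly. Applied to one datum of type (b) with $I=1$, this defines $\Xi$. The field $\Xi$ is continuous in every $L^p$, and it is homogeneous and isotropic by (\ref{Xi}).

\subsection{The limit field}

The martingale in (\ref{itoQ}) has zero mean, so $\av{G(1-s,s)}=G(0,1)+O(\Lambda^{-\gamma})$. Hence $\av{(\Xi,f)^2}=Q_{W_1}(f)$, and the covariance of $\Xi$ is the Eyink-Xin solution $W_1$. Since $g_1$ is a mixture of Gaussians, $\hat W_1=-\gamma^{-1}k\cdot\nabla\hat g_1$ is positive for $k\ne0$.

For plane waves our results give $\av{|\hat\psi_t(k)|^2}\to Z(k)\,Q_{W_1}(f)$ for each $k\ne0$. At $k=0$ the left side tends to infinity if $\int f\ne0$. If $I=\infty$, Fatou's lemma in the identity (\ref{Ibound}) gives $\av{(\Theta_t,f)^2}\to\infty$. Then $\av{\Theta_t^2}\to\infty$ as well.

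Suppose that $\Xi$ were Gaussian. Apply (\ref{allorders}) at the times $st$ and pass to the limit in (\ref{hopf}). Then the sum of $W_sW_s$ over the three pairings solves the 4-point equation with $D_\infty$, away from coinciding points.

Place the points at $0,r,z,z+r'$, with $r,r'$ small and $|z|\to\infty$. Two of the pairings decay faster than any power of $|z|$. In the third, the terms internal to each pair cancel the time derivative. The remaining terms have order $|z|^{-\gamma}$. Since $\nabla W_s(r)$ is a nonzero multiple of $r$, their leading part vanishes only if
\[
r_ar_c\,r'_br'_e\;\partial_c\partial_eD_\infty^{ab}(z)=0\qquad\mbox{for all }r,r'\ .
\]
Symmetrize the tensor in $(a,c)$ and in $(b,e)$, and contract $a$ with $b$ and $c$ with $e$. By incompressibility this gives $\Delta\,{\rm tr}\,D_\infty=0$. But ${\rm tr}\,D_\infty=(d+\xi)|z|^\xi$ is not harmonic. So $\Xi$ is not Gaussian, and Theorem \ref{T2} is proved.

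\subsection{The fused functions}

A change of variables gives $\theta(k,t)=t^{-1/2}(\Theta_t,f_{kt^{1/\gamma}})$. The convergence of moments then yields (\ref{fused}). The limit $H^{(2N)}$ is positive because $\hat W_1>0$ for $k\ne0$.

For (\ref{rayleigh}) take $\theta=\sqrt2\cos(e\cdot x+\vartheta)$ with $|e|=1$, so that $I=z_0$. Put $k=Le$ and keep the outer scale of $\phi$ fixed. Then
\[
(\theta,\psi_t)\overset{\rm law}{=}\sqrt{2z_0/Z(k)}\;|\hat\phi_1(k)|\cos\vartheta\ .
\]
By Propositions \ref{P1} and \ref{P2}, the moment of order $2N$ tends to $(2N-1)!!\,z_0^N\av{\eps_f(1)^N}$. Since $2^N\av{\cos^{2N}\vartheta}=(2N-1)!!/N!$, Eq.~(\ref{rayleigh}) follows. Theorem \ref{T3} is proved.

\section{Concluding remarks}

On ergodic data with a spectral gap at the origin, the propagator of every even order factorizes at long times. The initial state enters only through $I^N$, and the shape is a correlation function of the single field $\Xi$. Thus the one Eulerian structure $Z(k)$ fixes the decay at all orders. Even a single plane wave reaches this limit, because the flow itself supplies the decorrelation (Lemma \ref{L3}).

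The anomalous exponents do not appear in (\ref{fused}) or (\ref{rayleigh}). In a shell model there is one variable per scale, whereas in space a Fourier amplitude adds the contributions of many eddies. In the proofs this difference enters through the inequality $\zeta_2<d$. For the Kraichnan flow, a collapse with $\zeta_{2N}=N\zeta_2$, as found in \cite{CPP}, is therefore no evidence against intermittency. The exponents $\zeta_{2N}$ are expected instead in the small-scale increments of $\Xi$ \cite{CEFV}, which we have not analyzed.

Our results concern a Gaussian white-in-time velocity, with the limit $\kappa\to0$ taken first. They do not prove the corresponding statements for the Navier-Stokes velocity of \cite{CPP}, and that problem remains open. They do suggest a test for such flows. A ring and a single plane wave with the same conserved weighted integral should develop the same statistics at all orders.

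\end{document}
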